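\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\def\d{\,\mathrm{d}}

\begin{document}
\title[Short proofs of two theorems of Tan and Zhou]
{Quantitative Diophantine approximation and Fourier dimension:
short proofs of two theorems of Tan and Zhou}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a probability measure whose Fourier transform is
$O((\log|t|)^{-A})$ with $A>2$, and let $(q_n)$ be a lacunary sequence of
positive reals. Tan and Zhou counted the solutions of
$\|q_nx-\gamma\|\le\psi(q_n)$ for $\mu$-almost every $x$, with a square-root
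error term. We give a short proof of their theorem. It rests on one averaging
inequality and needs no information about the frequencies $sq_n+tq_m$.
We also give a short proof that the Dirichlet non-improvable numbers which are
not well approximable form a set of positive Fourier dimension, and we extend
this result to every finite approximation order.
\end{abstract}
\keywords{Inhomogeneous Diophantine approximation, lacunary sequences,
Fourier dimension.}
\subjclass[2010]{Primary 11J83; Secondary 11K55, 28A80}
\maketitle

\section{Introduction}

\subsection{Metric Diophantine approximation}
Write $\|x\|$ for the distance from $x$ to $\mathbb Z$. By Dirichlet's theorem,
for every real $x$ and every $Q>1$ there is a positive integer $q<Q$ with
$\|qx\|\le1/Q$. One may try to improve this for infinitely many $q$, or for all
large $Q$.

The first problem leads to the inequality $\|qx-\gamma\|\le\psi(q)$. For
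decreasing $\psi$, Khintchine and Sz\"usz showed that it has infinitely many
solutions for Lebesgue almost every $x$ exactly when $\sum\psi(q)=\infty$, and
Schmidt \cite{S64} found the asymptotic number of solutions. An account of this
theory is given in \cite{H98}.

The second problem is governed by continued fractions \cite{KW18}. Let $a_n(x)$
be the partial quotients of an irrational $x\in[0,1)$ and $q_n(x)$ the
denominators of its convergents. For a non-decreasing function
$\Phi\colon[1,\infty)\to(0,\infty)$, put
\begin{align*}
\mathcal K(\Phi)&=\{x\colon a_{n+1}(x)\ge\Phi(q_n(x))\text{ infinitely often}\},\\
\mathcal G(\Phi)&=\{x\colon a_n(x)a_{n+1}(x)\ge\Phi(q_n(x))\text{ infinitely often}\},
\end{align*}
and $\tau=\liminf_{q\to\infty}\log\Phi(q)/\log q$. These sets describe the
well-approximable and the Dirichlet non-improvable numbers, respectively.

\begin{thm}[Bakhtawar--Bos--Hussain, \cite{BBH20}]\label{BBH}
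The set $\mathcal G(\Phi)\setminus\mathcal K(\Phi)$ has Hausdorff dimension
$2/(\tau+2)$ whenever $\Phi$ is unbounded.
\end{thm}

\subsection{Equidistribution and Diophantine approximation on fractals}
Let $e(x)=\exp(2\pi ix)$, and let $\mu$ be a Borel probability measure on
$[0,1]$ such that
\begin{equation}\label{decay}
\widehat\mu(t):=\int e(-tx)\d\mu(x)=O\big((\log|t|)^{-A}\big)
\quad\text{as }|t|\to\infty.
\end{equation}
A sequence $(q_n)_{n\in\N}$ of positive reals is \emph{lacunary} if
$q_{n+1}/q_n\ge K$ for some $K>1$ and all $n$. For such a sequence and any
$A>0$, the criterion of Davenport--Erd\H os--LeVeque \cite{DEL63} shows that
$(q_nx)$ is equidistributed modulo one for $\mu$-almost all $x$. To allow
shrinking targets, take $\gamma\in[0,1]$ and $\psi\colon\R\to(0,1)$, and set
\[
R(x,N)=\sharp\{n\le N\colon\|q_nx-\gamma\|\le\psi(q_n)\},\qquad
\Psi(N)=\sum_{n\le N}\min\{\psi(q_n),\tfrac12\}.
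\]

\begin{thm}[Pollington--Velani--Zafeiropoulos--Zorin, \cite{PVZZ22}]
If $(q_n)$ is a lacunary sequence of integers and \eqref{decay} holds with
$A>2$, then for every $\varepsilon>0$ and $\mu$-almost every $x$,
\[
R(x,N)=2\Psi(N)+O\big(\Psi(N)^{2/3}(\log(\Psi(N)+2))^{2+\varepsilon}\big).
\]
\end{thm}

The main theorem of Tan and Zhou admits real sequences and has a smaller error
term. Our main purpose is to give a simpler proof of it.

\begin{thm}[Tan--Zhou, {\cite[Theorem 1.8]{TZ24}}]\label{main}
If $(q_n)$ is a lacunary sequence of positive reals and \eqref{decay} holds
with $A>2$, then for every $\varepsilon>0$ and $\mu$-almost every $x$,
\[
R(x,N)=2\Psi(N)+O\big(\Psi(N)^{1/2}(\log(\Psi(N)+2))^{3/2+\varepsilon}\big).
\]
\end{thm}

\begin{rem}
In \cite{PVZZ22,TZ24} the sum $\Psi$ is written without the truncation at
$\frac12$. This changes nothing when $\psi\le\frac12$. Otherwise the truncation
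is necessary, as $\psi\equiv\frac34$ and $R(x,N)=N$ show.
\end{rem}

The difficulty lies in estimating $\mu(E_m\cap E_n)$, where $E_n$ is the event
$\|q_nx-\gamma\|\le\psi(q_n)$. A Fourier expansion produces the values
$\widehat\mu(sq_n+tq_m)$, about which \eqref{decay} says nothing when
$sq_n+tq_m$ is small. Tan and Zhou use Beurling--Selberg functions, divide the
pairs $(s,t)$ into cases, classify the nearly resonant pairs and sum their
contributions. The related works \cite{PZ24,PVZZ22,TZ25} also rely on the
arithmetic of the frequencies.

We avoid this analysis. A translation by $y\le1/q_n$ hardly changes \emph{any}
value of $\widehat\mu$: low frequencies barely move, and high frequencies carry
little weight. So we may average over $0\le y\le1/q_n$, which is a full period
of $E_n$. This replaces $E_n$ by its density and only slightly thickens $E_m$.
The resulting inequality (Lemma \ref{average}) gives both the first and the
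second moment estimate.

The connection between Fourier decay and continuity of translation is
classical; see Dunkl--Ramirez \cite{DR70}. For Lebesgue measure, Lemma
\ref{average} reduces to the usual overlap estimate by counting periods.
Piecewise linear majorants are used in \cite{PVZZ22,TZ25}, and the last step of
our proof is the standard dyadic argument.

\subsection{Fourier dimension}
A set has \emph{positive Fourier dimension} if it contains the support of a
probability measure $\mu$ with $|\widehat\mu(\xi)|\ll|\xi|^{-\eta}$ for some
$\eta>0$. Kaufman \cite{K80} and Queff\'elec--Ramar\'e \cite{QR03} found such
measures on the badly approximable numbers. Fraser--Wheeler \cite{FW24} adapted
the construction to sets of exact approximation order; see He--Li--Wang
\cite{HLW26} for recent work on those sets. Building on \cite{FW24}, Tan and
Zhou stated the following result for $\tau<(\sqrt{73}-3)/8$, with $3\Phi$ in
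place of $\Phi$ \cite[Theorem 1.14]{TZ24}.

\begin{thm}\label{second}
Let $\Phi$ be non-decreasing, with $\sup\Phi>2$ and $\tau<\infty$. Then
$\mathcal G(\Phi)\setminus\mathcal K(\Phi)$ has positive Fourier dimension.
\end{thm}

\begin{rem}
Both hypotheses are necessary, although the first is not stated in \cite{TZ24}.
If $\sup\Phi\le2$, then $x\notin\mathcal K(\Phi)$ forces $a_n(x)=1$ for all
large $n$, so the set is countable. If $\tau=\infty$, it has dimension zero by
Theorem \ref{BBH}.
\end{rem}

Our measures have independent digits or blocks, so no comparison of relative
measures is required. When $\tau>0$, the decay comes from a sum over a single
partial quotient. When $\tau=0$, we follow Kaufman's method.

Section \ref{s:main} is a complete proof of Theorem \ref{main} and can be read
on its own. Sections \ref{s:pre} and \ref{s:second} concern only Theorem
\ref{second}.

\section{Preliminaries}\label{s:pre}

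\subsection{Continued fractions}
The following facts are standard \cite{K63}. For a word $w=(a_1,\dots,a_l)$,
let $p/q$ and $p'/q'$ be the last and the penultimate convergent of
$[a_1,\dots,a_l]$, and write $q=q(w)$, $q'=q'(w)$. The number with initial
digits $w$ and tail $z\in[0,1]$ is
\begin{equation}\label{mobius}
T_w(z)=\frac{p+p'z}{q+q'z}=\frac pq+\frac{(-1)^l}{q^2(1/z+q'/q)},
\qquad T_w'(z)=\frac{(-1)^l}{(q+q'z)^2}.
\end{equation}
The cylinder $T_w([0,1])$ has length between $1/(2q^2)$ and $1/q^2$. Distinct
words of equal length have cylinders with disjoint interiors. Moreover,
\begin{equation}\label{continuant}
\prod a_i\le q(w)\le\prod(a_i+1),\qquad q(v)q(w)\le q(vw)\le2q(v)q(w).
\end{equation}
Finally, $q'/q=[a_l,\dots,a_1]$, and reversing $w$ does not change $q(w)$.

\subsection{Oscillatory integrals and sums}
We use two classical estimates of van der Corput
\cite[Lemma 4.2 and Theorems 5.9, 5.11, 5.13]{T86}.

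\begin{lemma}\label{vdc}
Let $f$ be smooth and real-valued.

{\rm(1)} If $f'$ is monotone and $|f'|\ge\lambda>0$ on an interval $I$, then
$|\int_Ie(f(t))\d t|\ll1/\lambda$.

{\rm(2)} Let $k\ge2$, $\nu=2^{k-1}$ and $B\ge1$. If
$0<\lambda\le|f^{(k)}|\le h\lambda$ on $[B,2B]$, then
\[
\Big|\sum_{B<a\le2B}e(f(a))\Big|\ll_{k,h}
B\lambda^{1/(2\nu-2)}+B^{1-2/\nu}\lambda^{-1/(2\nu-2)}.
\]
\end{lemma}

\begin{lemma}\label{reciprocal}
For each $L\ge2$ there is $c>0$ such that, whenever $B\ge2$, $0\le\theta\le2$
and $B^{3/2}\le|X|\le B^L$,
\[
\Big|\sum_{B<a\le2B}e\Big(\frac X{a+\theta}\Big)\Big|\ll_LB^{1-c}.
\]
\end{lemma}

\begin{proof}
Choose an integer $2\le k\le L+1$ with $B^{-3/2}\le|X|B^{-k-1}\le B^{-1/2}$.
Lemma \ref{vdc}(2) applies with $\lambda\asymp_k|X|B^{-k-1}$. Both terms save a
power of $B$, because $3/(4\nu-4)<2/\nu$.
\end{proof}

\section{Establishing Theorem \ref{main}}\label{s:main}

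Fix $b$ with $2<b<A$. An \emph{arc} is a connected subset $I$ of
$\T=\R/\mathbb Z$. Its length is $|I|$, and its closed $r$-neighbourhood $I^r$
is an arc of length at most $|I|+2r$. Unless indicated otherwise, implied
constants depend only on $\mu,A,b,q_1$ and $K$.

\begin{lemma}\label{average}
For all $n\in\N$, $q>0$ and arcs $I,J$, with $r=q/q_n+n^{-b}$,
\[
\mu\{x\colon qx\in I,\ q_nx\in J\}\le|J|\,\mu\{x\colon qx\in I^r\}+O(n^{-b}).
\]
\end{lemma}

\begin{proof}
Let $0\le y\le1/q_n$. For every real $t$,
\begin{equation}\label{shift}
|e(ty)-1|\,|\widehat\mu(-t)|\ll n^{-A}.
\end{equation}
This is trivial for bounded $n$. For large $n$, recall that
$q_n\ge q_1K^{n-1}$. If $|t|\le q_n^{1/2}$, the first factor is at most
$2\pi q_n^{-1/2}$. Otherwise the second factor is $O(n^{-A})$ by \eqref{decay}.

We may assume that $I$ and $J$ are nonempty. Majorize their indicators by
\[
f(u)=\max\{0,1-n^b\operatorname{dist}(u,I)\},\qquad
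g(u)=\max\{0,1-n^b\operatorname{dist}(u,J)\}.
\]
The total variations of $f$ and $f'$ are at most $2$ and $4n^b$. Hence
$|\widehat f(k)|\le\min\{1/|k|,n^b/k^2\}$ for $k\ne0$, and
$\sum_k|\widehat f(k)|\ll\log2n$. The same holds for $g$. Thus
$H(x)=f(qx)g(q_nx)$ has the form $\sum_jc_je(t_jx)$ with real $t_j$ and
$\sum_j|c_j|\ll(\log2n)^2$. Applying \eqref{shift} term by term gives
\begin{align*}
\int H(x)\d\mu(x)&=\int H(x+y)\d\mu(x)+O(n^{-b})\\
&\le\int_{\{qx\in I^r\}}g(q_nx+q_ny)\d\mu(x)+O(n^{-b}),
\end{align*}
since $f\le1$ and $f(qx+qy)=0$ unless $qx\in I^r$. Now average over
$y\in[0,1/q_n]$. For every $x$, the average of $g(q_nx+q_ny)$ equals
$\int_\T g\le|J|+n^{-b}$.
\end{proof}

Write $E_n=\{x\colon q_nx\in I_n\}$, where
$I_n=\{u\in\T\colon\|u-\gamma\|\le\psi(q_n)\}$. Put $p_n=|I_n|\in(0,1]$ and
$X_n=\mathbf 1_{E_n}-p_n$. Then
\[
P(N):=\sum_{n\le N}p_n=2\Psi(N),\qquad R(x,N)-2\Psi(N)=\sum_{n\le N}X_n(x).
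\]

\subsection{Estimation of $\mu(E_n)$}
Apply Lemma \ref{average} with $I=\T$, first to $J$ and then to the arc
$\T\setminus J$. Uniformly over all arcs $J$, we get
\begin{equation}\label{one}
\mu\{x\colon q_nx\in J\}=|J|+O(n^{-b}).
\end{equation}
In particular, $\mu(E_n)=p_n+O(n^{-b})$.

\subsection{Estimation of $\mu(E_m\cap E_n)$}
Let $m\le n$. Apply Lemma \ref{average} with $q=q_m$, $I=I_m$, $J=I_n$, and
then \eqref{one} with index $m$ to the arc $I_m^r$. This gives
\[
\mu(E_m\cap E_n)\le p_n\big(p_m+2K^{m-n}+O(m^{-b})\big)+O(n^{-b}).
\]
Using \eqref{one} again, we find a constant $C$ such that
\begin{align*}
\int X_mX_n\d\mu&=\mu(E_m\cap E_n)-p_n\mu(E_m)-p_m\big(\mu(E_n)-p_n\big)\\
&\le C\big(p_n(K^{m-n}+m^{-b})+n^{-b}\big).
\end{align*}
The sum of the last expression over $m\le n$ is $O(p_n+n^{1-b})$. Since $b>2$,
every finite set $S\subset\N$ satisfies
\begin{equation}\label{variance}
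\int\Big(\sum_{n\in S}X_n\Big)^2\d\mu\ll1+\sum_{n\in S}p_n.
\end{equation}

\subsection{Conclusion}
What remains is the Rademacher--Menshov argument, in the form used by Schmidt
and Philipp (see \cite{P67} and \cite[Lemma 1.5]{H98}). We include it for
completeness.

If $P(N)$ is bounded, then $R(x,N)$ is bounded for almost every $x$, by
\eqref{one} and the Borel--Cantelli lemma. This suffices because
$\Psi(N)\ge\Psi(1)>0$. So assume that $P(N)\to\infty$.

For integers $0\le u\le v$, let $D(u,v)$ be the sum of the $X_n$ with
$u<P(n)\le v$. The corresponding $p_n$ add up to at most $v-u+1$, so
$\int D(u,v)^2\d\mu\ll v-u$ by \eqref{variance}. For $l\ge1$, let $Z_l$ be the
sum of $D(u,v)^2$ over the dyadic intervals
$(u,v]=(i2^s,(i+1)2^s]\subset(0,2^l]$ with $0\le s\le l$. Then
$\int Z_l\d\mu\ll l2^l$. Hence $\sum_l2^{-l}l^{-2-2\varepsilon}Z_l$ is
integrable, and $Z_l(x)\ll_{x,\varepsilon}2^ll^{2+2\varepsilon}$ for almost
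every $x$.

For an integer $0\le k\le2^l$, the interval $(0,k]$ is a disjoint union of at
most $l$ of these dyadic intervals. By the Cauchy--Schwarz inequality,
\[
|D(0,k)|\le(lZ_l)^{1/2}\ll_{x,\varepsilon}2^{l/2}l^{3/2+\varepsilon}.
\]
Finally, if $k<P(N)\le k+1$, then $X_n\ge-p_n$ gives
\[
D(0,k)-2\le\sum_{n\le N}X_n\le D(0,k+1)+2.
\]
Taking the least $l\ge1$ with $2^l\ge k+1$ proves Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{second}}\label{s:second}

From now on $p_n/q_n$ denotes the $n$th convergent of $x=[a_1,a_2,\dots]$. In
both cases below, $\mu$ is the law of a random continued fraction in which each
digit has finitely many possible values. The possible outcomes therefore form a
compact set, which is the support of $\mu$.

\subsection{The case $0<\tau<\infty$}
Choose $\sigma\in(0,\tau)$ close to $\tau$, and then $u>1$ close to $1$, so that
\[
\sigma+\sigma/\rho>u\tau,\qquad\text{where }\rho=1+\sigma.
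\]
Take $Q_k\to\infty$ with $\Phi(Q_k)=Q_k^{\tau+o(1)}$. Write
$\log Q_k=u\kappa_k\rho^{n_k}$ with $n_k\in\mathbb Z$ and
$1\le\kappa_k<\rho$, and pass to a subsequence along which
$\kappa_k\to\kappa$. Set
\[
P_n=\exp(\kappa\rho^n),\qquad
B_n=P_n/P_{n-1}=P_{n-1}^{\sigma}=P_n^{\sigma/\rho}.
\]
Then $Q_k=P_{n_k}^{u+o(1)}$. Let the digits be independent, with $a_n$ uniformly
distributed on the integers in $(B_n,2B_n]$. By \eqref{continuant} we have
$P_n/P_0\le q_n\le3^nP_n$, so $q_n=P_n^{1+o(1)}$ uniformly over all outcomes.

Since $\sigma<\tau$, we have $a_{n+1}=q_n^{\sigma+o(1)}<\Phi(q_n)$ for all
large $n$. If $n=n_k$ is large, then $q_n\le Q_k$, and so
\[
\Phi(q_n)\le\Phi(Q_k)=P_n^{u\tau+o(1)}\le P_n^{\sigma/\rho+\sigma}\le a_na_{n+1}.
\]
Thus $\operatorname{supp}\mu\subset\mathcal G(\Phi)\setminus\mathcal K(\Phi)$.

For large $|\xi|$, choose $n$ with $P_n^2\le|\xi|<P_{n+1}^2$, and condition on
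every digit except $a_n$. By \eqref{mobius},
\[
-\xi x=-\xi\frac{p_{n-1}}{q_{n-1}}+\frac X{a_n+\theta},\qquad
X=\frac{(-1)^n\xi}{q_{n-1}^2},\qquad
\theta=\frac{q_{n-2}}{q_{n-1}}+[a_{n+1},a_{n+2},\dots].
\]
Only $a_n$ is still random. We have $0\le\theta\le2$ and
$B_n^{2-o(1)}\le|X|\le B_n^{2+2\rho+o(1)}$. Lemma \ref{reciprocal} with
$L=2\rho+3$ bounds the conditional expectation of $e(-\xi x)$ by $O(B_n^{-c})$.
Therefore
\[
|\widehat\mu(\xi)|\ll B_n^{-c}=P_{n+1}^{-c\sigma/\rho^2}
\le|\xi|^{-c\sigma/(2\rho^2)}.
\]

\subsection{Construction of the measure when $\tau=0$}
As in \cite{FW24,TZ24}, we insert exceptional digits into a measure of Kaufman
type.

By a theorem of Good \cite{G41}, the numbers whose partial quotients all lie in
$\{1,2\}$ form a set of Hausdorff dimension greater than $0.53$. Hence
$\sum_{w\in\{1,2\}^m}q(w)^{-1.06}\ge1$ for all large $m$. Since
$2^{(m-1)/2}\le q(w)\le3^m$, the values $q(w)$ occupy $O(m)$ dyadic ranges. The
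pigeonhole principle gives, for suitable large $m$, an arbitrarily large
integer $M\ge256$ and a set $\mathcal W\subset\{1,2\}^m$ with
\[
M\le q(w)<2M\quad(w\in\mathcal W),\qquad
\sharp\mathcal W\ge M^{2\delta},\qquad\delta=0.52.
\]
The size of $M$ is specified at the end of the proof.

Let $c(n)=\lceil\Phi(M^n)\rceil-1$. This is non-decreasing and eventually at
least $2$. The numbers $s_j=2^{-j}\log c(2^j)$, for large $j$, are positive.
They have lower limit $0$, since $\tau=0$ and $\Phi$ is monotone. Whenever
$s_{j+1}$ is a new strict minimum, we have $s_{j+1}<s_j\le2s_{j+1}$. So there
is an infinite set $\mathcal N$ of powers of $2$ on which $2\le c(n)\le2^n$ and
$c(2n)<c(n)^2$. In particular,
\begin{equation}\label{insert}
c(n)<\Phi(M^n),\qquad c(n)^2\ge\Phi(M^{2n})\qquad(n\in\mathcal N).
\end{equation}

Choose $w_1,w_2,\dots$ independently and uniformly from $\mathcal W$. Put
$W_n=(w_n,c(n),c(n))$ if $n\in\mathcal N$, and $W_n=w_n$ otherwise. Let $\mu$
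be the law of $x=[W_1,W_2,\dots]$. For $n\in\mathcal N$ we have
$q(W_n)\le8M4^n$, and the elements of $\mathcal N$ up to $j$ add up to at most
$2j$. So \eqref{continuant} gives
\begin{equation}\label{size}
M^{j-i}\le q(W_{i+1}\cdots W_j)\le256^jM^{j-i}\qquad(0\le i<j).
\end{equation}
The denominators of $x$ from the end of $w_n$ to the end of $W_n$ thus lie in
$[M^n,M^{2n}]$. By \eqref{insert}, each inserted pair satisfies the inequality
defining $\mathcal G(\Phi)$, while neither of its digits satisfies the one
defining $\mathcal K(\Phi)$. All other digits are at most $2<\sup\Phi$. Hence
$\operatorname{supp}\mu\subset\mathcal G(\Phi)\setminus\mathcal K(\Phi)$.

\subsection{Fourier decay when $\tau=0$}
The method here is that of Kaufman \cite{K80} and Queff\'elec--Ramar\'e
\cite{QR03}; see also Jordan--Sahlsten \cite{JS16}.

For large $|\xi|$, choose $Q=M^n$ with $Q^4\le|\xi|<M^4Q^4$. We write
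$U\lesssim V$ if $U\ll_MC^nV$ for an \emph{absolute} constant $C$. Put
\[
G=W_1\cdots W_n,\qquad z=[W_{n+1},W_{n+2},\dots],\qquad\theta=q'(G)/q(G).
\]
Then $x=T_G(z)$, the variables $G$ and $z$ are independent, and
$Q\le q(G)\lesssim Q$.

\begin{lemma}\label{holder}
If $I$ is an interval with $|I|\ge Q^{-2}$, then
$\PP(z\in I)\lesssim|I|^\delta$ and $\PP(\theta\in I)\lesssim|I|^\delta$.
\end{lemma}

\begin{proof}
It suffices to treat $|I|=M^{-2j}$ with $1\le j\le n$. The point $z$ lies in
the cylinder of $W_{n+1}\cdots W_{n+j}$, and $\theta$ lies in the cylinder of
the reversal of $W_{n-j+1}\cdots W_n$. In either case, the possible cylinders
have disjoint interiors and, by \eqref{size}, lengths $\gtrsim M^{-2j}$. So $I$
meets $\lesssim1$ of them. Each occurs with probability
$(\sharp\mathcal W)^{-j}\le|I|^\delta$.
\end{proof}

Let $F(t)=\E\,e(-\xi T_G(t))$, so that $\widehat\mu(\xi)=\E F(z)$.

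\begin{lemma}\label{L2}
We have $\int_0^1|F(t)|^2\d t\lesssim Q^{-1}$.
\end{lemma}

\begin{proof}
Let $(G_1,\theta_1)$ be an independent copy of $(G,\theta)$. The integral
equals $\E\int_0^1e(f(t))\d t$, where $f=\xi(T_{G_1}-T_G)$. Put
\[
\alpha=q(G)-q(G_1),\qquad\beta=q'(G)-q'(G_1),\qquad
\Lambda=Q^2|\theta-\theta_1|\le Q^2.
\]
The words $G$ and $G_1$ have equal length, so \eqref{mobius} gives
$|f'(t)|\gtrsim Q|\alpha+\beta t|$ on $[0,1]$. Also,
\[
|\alpha|+|\beta|\ge|\beta-\theta_1\alpha|=q(G)|\theta-\theta_1|\ge\Lambda/Q.
\]

Suppose that $\Lambda\ge16$. Then
$|\alpha+\beta t|\ge\Lambda^{-1/2}(|\alpha|+|\beta|)$ on $[0,1]$, outside an
interval of length at most $8\Lambda^{-1/2}$. This is clear if
$4|\beta|\ge|\alpha|+|\beta|$, and otherwise the exceptional interval is empty.
Off that interval, $|f'|\gtrsim\Lambda^{1/2}$. As $f'$ is a rational function
of bounded degree, it has $O(1)$ intervals of monotonicity. Lemma \ref{vdc}(1)
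yields
\[
\Big|\int_0^1e(f(t))\d t\Big|\lesssim(1+\Lambda)^{-1/2},
\]
and this bound is trivial when $\Lambda<16$.

By Lemma \ref{holder},
$\PP(\Lambda\le L)\lesssim(L/Q^2)^\delta\le L^{1/2}/Q$ for $1\le L\le Q^2$.
Summing over dyadic ranges of $\Lambda$ gives
$\E(1+\Lambda)^{-1/2}\lesssim Q^{-1}\log Q\lesssim Q^{-1}$.
\end{proof}

Divide $[0,1]$ into $Q^2$ equal intervals $I$. Since $|F|\le1$ and
$|F'|\ll_MQ^2$,
\[
\sup_I|F|^3\le Q^2\int_I|F|^3+3\int_I|F|^2|F'|\ll_MQ^2\int_I|F|^2.
\]
Lemmas \ref{holder} and \ref{L2} now give
\[
|\widehat\mu(\xi)|^3\le\E|F(z)|^3\le\sum_I\PP(z\in I)\sup_I|F|^3
\lesssim Q^{2-2\delta}\int_0^1|F|^2\lesssim Q^{-0.04}.
\]
That is, $|\widehat\mu(\xi)|^3\ll_MC^nM^{-0.04n}$ with $C$ absolute. Choosing
$M\ge C^{50}$, we obtain $|\widehat\mu(\xi)|^3\ll Q^{-0.02}$, and hence
$|\widehat\mu(\xi)|\ll|\xi|^{-1/600}$. This completes the proof of Theorem
\ref{second}.\qed

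\end{document}
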